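# Concatenation and the group of Hamiltonian homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Oh and Müller that the Hamiltonian homeomorphisms of a closed symplectic manifold form a path-connected normal subgroup of the symplectic homeomorphism group, with vanishing mass flow. Products and inverses are obtained by running one path backwards and then another forwards. This operation is linear in the Hamiltonians and preserves Hofer length. As a result, the group property and normality need neither limit Hamiltonians nor the Reparameterization Lemma on which the original proof rests.

**Contents**

1. Introduction
2. Two operations on smooth Hamiltonian paths
3. The group of Hamiltonian homeomorphisms
4. Connectedness in the Hamiltonian topology
5. The mass flow and the two dimensional case
6. The weak topology and the non-compact case

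## §1. Introduction

Throughout, except in section 6, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. The group $Sympeo(M,\omega)$ of *symplectic homeomorphisms* is the $C^0$-closure of $Symp(M,\omega)$ in $Homeo(M)$.

A *Hamiltonian* is a smooth function $H:[0,1]\times M\to\mathbb R$ such that each $H_t$ has mean zero. It generates a path $\phi_H:t\mapsto\phi_H^t$, the flow of the vector field given by $X_H\rfloor\omega=dH_t$. For any continuous function $F$ on $[0,1]\times M$ put
$$\|F\|=\int_0^1\operatorname{osc}F_t\,dt,\qquad \operatorname{osc}=\max-\min .$$
The following is [OM, Definition 3.14], written in terms of sequences.

**Definition 1.1 [Hamiltonian homeomorphisms].** A sequence of Hamiltonians $H_i$ *represents* a continuous path $\lambda:[0,1]\to Homeo(M)$ if

1. $\|H_i-H_j\|\to0$ as $i,j\to\infty$, and
2. $\phi_{H_i}^t\to\lambda(t)$ in the $C^0$-topology, uniformly in $t$.

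The set of end points $\lambda(1)$ of all such paths is denoted by $Hameo(M,\omega)$.

The main results of Oh and Müller [OM] are the following.

**Theorem I.** *The set $Hameo(M,\omega)$ is a subgroup of $Sympeo(M,\omega)$, and this subgroup is normal.*

**Theorem II.** *In the $C^0$-topology $Hameo(M,\omega)$ is path-connected. Hence it lies in $Sympeo_0(M,\omega)$.*

**Theorem III.** *Every element of $Hameo(M,\omega)$ has zero mass flow with respect to the Liouville measure.*

The proof in [OM] multiplies and inverts paths pointwise in time. The resulting Hamiltonians,
$$H_t+K_t\circ(\phi_H^t)^{-1}\qquad\text{and}\qquad -H_t\circ\phi_H^t,$$
depend nonlinearly on $H$, and the Lipschitz constants of a Cauchy sequence $H_i$ need not be bounded. Oh and Müller overcome this with an equicontinuity statement, their Reparameterization Lemma 3.21. They use it to extend the group operations to a completed space of pairs $(\lambda,H)$, and use it again for normality and for connectedness. For the $L^\infty$-norm the limit Hamiltonian is continuous and the arguments are shorter [Oh], [Mu]. Returning from that setting to Definition 1.1, however, takes Müller's theorem that the two norms define the same set [Mu].

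Two observations remove the need for the lemma.

- Theorem I concerns only end points, so we may choose any convenient path to $kh^{-1}$. We traverse the path of $h$ backwards and then that of $k$ forwards, using the *same* two time changes for every term of the sequences. No Hamiltonian is composed with a flow.
- In a conjugate $\psi^{-1}h\psi$, the approximations of $\psi$ and of $h$ are independent. We may therefore choose $\psi_i$ *after* $H_i$, and then only the continuity of the single function $H_i$ matters.

Sections 2 and 3 contain the complete proofs of Theorems I and II. Section 4 proves the sharper form of Theorem II given in [OM, Theorem 4.5], again by cutting paths in time. Section 5 derives Theorem III from Stokes' theorem, without the flux homomorphism or the local contractibility of any group. The topological group structure on the completed path space [OM, Theorem 3.23] is an intermediate step of the original proof. We bypass it and do not reprove it.

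Concatenation and time reversal are classical for smooth Hamiltonians; see for instance [Z]. Concatenation of the limit paths appears in [OM], after Theorem 4.5, as a consequence of an approximation lemma, and Müller [Mu] concatenates paths in his comparison of the two norms. The contribution here is to base Theorem I on these operations. The rescaling in the proof of Theorem II is the one used in [OM], and formula (5.1) is a case of Fathi's duality between mass flow and flux [Fa].

**Notations**

1. $d$ is a Riemannian distance on $M$, and $d_{C^0}(\phi,\psi)=\max_x d(\phi(x),\psi(x))$.
2. $\overline d(\phi,\psi)=\max\{d_{C^0}(\phi,\psi),d_{C^0}(\phi^{-1},\psi^{-1})\}$. The distance between two paths is the maximum of $\overline d$ over $t$.
3. $G_0$ is the path component of the identity in a topological group $G$.
4. $Homeo^\Omega(M)$ is the group of homeomorphisms preserving the Liouville measure.

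## §2. Two operations on smooth Hamiltonian paths

Pointwise products and inverses of paths in $Homeo(M)$ are continuous for $\overline d$. Indeed, inversion is an isometry. If $\lambda_i\to\lambda$ and $\mu_i\to\mu$, then
$$d_{C^0}(\lambda_i\mu_i,\lambda\mu)\le d_{C^0}(\lambda_i,\lambda)+d_{C^0}(\lambda\mu_i,\lambda\mu)\to0$$
by uniform continuity of $(t,x)\mapsto\lambda(t)(x)$, and likewise for the inverses. In particular $Sympeo(M,\omega)$ is a group.

We also need two standard formulas.

**Time change.** For a smooth monotone function $\zeta:[0,1]\to[0,1]$, put $H^\zeta(t,x)=\zeta'(t)H(\zeta(t),x)$. This is linear in $H$. The chain rule and the substitution $\tau=\zeta(t)$ give
$$\phi^t_{H^\zeta}=\phi_H^{\zeta(t)}\big(\phi_H^{\zeta(0)}\big)^{-1},\qquad \|H^\zeta\|\le\|H\|.\tag{2.1}$$

**Conjugation.** For a homeomorphism $\psi$ and a continuous function $F$, put $(F\circ\psi)(t,x)=F(t,\psi(x))$. Then $\|F\circ\psi\|=\|F\|$. If $\psi\in Symp(M,\omega)$ and $H$ is a Hamiltonian, then $H\circ\psi$ is a Hamiltonian and
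$$\phi^t_{H\circ\psi}=\psi^{-1}\phi_H^t\psi.\tag{2.2}$$

## §3. The group of Hamiltonian homeomorphisms

By definition $id\in Hameo(M,\omega)\subset Sympeo(M,\omega)$. In this section $(H_i)$ represents $\lambda$ and $(K_i)$ represents $\mu$. We write $h=\lambda(1)$ and $k=\mu(1)$.

**Proof of Theorem I.** Fix smooth monotone functions $\alpha,\beta:[0,1]\to[0,1]$ with
$$\alpha(0)=1,\quad \alpha=0\text{ on }[\tfrac12,1],\qquad \beta=0\text{ on }[0,\tfrac12],\quad\beta(1)=1,$$
and set $G_i=H_i^\alpha+K_i^\beta$. By linearity and (2.1),
$$\|G_i-G_j\|\le\|H_i-H_j\|+\|K_i-K_j\|\to0.$$
The first summand of $G_i$ vanishes for $t\ge\frac12$ and the second for $t\le\frac12$. So (2.1) gives
$$\phi_{G_i}^t=\phi_{K_i}^{\beta(t)}\,\phi_{H_i}^{\alpha(t)}\,(\phi^1_{H_i})^{-1}\longrightarrow \mu(\beta(t))\,\lambda(\alpha(t))\,h^{-1}$$
uniformly in $t$. The limit path ends at $kh^{-1}$. Hence $Hameo(M,\omega)$ is a subgroup.

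Now let $\psi\in Sympeo(M,\omega)$. For each $i$ the function $H_i$ is uniformly continuous, so we can choose $\psi_i\in Symp(M,\omega)$ with
$$\overline d(\psi_i,\psi)<\tfrac1i,\qquad \|H_i\circ\psi_i-H_i\circ\psi\|<\tfrac1i .$$
Since $\|H_i\circ\psi-H_j\circ\psi\|=\|H_i-H_j\|$, we get
$$\|H_i\circ\psi_i-H_j\circ\psi_j\|\le\tfrac1i+\|H_i-H_j\|+\tfrac1j\to0 .$$
By (2.2), the flows of $H_i\circ\psi_i$ converge to $\psi^{-1}\lambda\psi$. Thus $\psi^{-1}h\psi\in Hameo(M,\omega)$. ∎

**Proof of Theorem II.** For $s\in[0,1]$ take $\zeta(t)=st$. By (2.1), the sequence $(H_i^\zeta)$ represents $t\mapsto\lambda(st)$, so $\lambda(s)\in Hameo(M,\omega)$. Thus $\lambda$ itself joins $id$ to $h$ inside $Hameo(M,\omega)$. ∎

## §4. Connectedness in the Hamiltonian topology

Oh and Müller also consider a finer topology on $Hameo(M,\omega)$. Let $E$ be the completion of the space of Hamiltonians for $\|\cdot\|$. Let $\mathcal P$ be the space of continuous paths in $Homeo(M)$ starting at $id$. Write $\mathcal Q\subset\mathcal P\times E$ for the set of smooth pairs $(\phi_H,H)$, and $\overline{\mathcal Q}$ for its closure. The map
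$$ev:\overline{\mathcal Q}\to Hameo(M,\omega),\qquad(\lambda,H)\mapsto\lambda(1)$$
is onto. The quotient topology is called the *Hamiltonian topology*.

**Theorem 4.1** (cf. [OM, Theorem 4.5]). *With the Hamiltonian topology, $Hameo(M,\omega)$ is path-connected and locally path-connected.*

**Proof.** We join two pairs by following one until time $s$ and the other afterwards.

Given $s\in[0,1]$, choose smooth functions $\chi_\epsilon:[0,1]\to[0,1]$ equal to $1$ for $t\le s$ and to $0$ for $t\ge s+\epsilon$. For a Hamiltonian $F$, the functions $\chi_\epsilon F$ converge in $E$ as $\epsilon\to0$. Their limit is the truncation $P_sF=1_{[0,s]}F$, which is linear in $F$ and satisfies
$$\|P_sF\|\le\|F\|,\qquad\|P_sF-P_{s'}F\|\le|s-s'|\max_t\operatorname{osc}F_t.$$
By density, $(s,F)\mapsto P_sF$ extends to a continuous map $[0,1]\times E\to E$, with $P_0=0$ and $P_1=id$.

For $q=(\lambda,H)$ and $q'=(\mu,K)$ in $\mathcal P\times E$, define
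$$\sigma_s(q,q')=\big(\nu_s,\;H+P_s(K-H)\big),\qquad
\nu_s(t)=\begin{cases}\mu(t),&t\le s,\\ \lambda(t)\lambda(s)^{-1}\mu(s),&t\ge s.\end{cases}$$
This is continuous in $(s,q,q')$, and
$$\sigma_0(q,q')=q,\qquad\sigma_1(q,q')=q',\qquad\sigma_s(q,q)=q.\tag{4.1}$$

We claim that $\sigma_s$ maps $\overline{\mathcal Q}\times\overline{\mathcal Q}$ into $\overline{\mathcal Q}$. By continuity it suffices to treat $q,q'\in\mathcal Q$. The Hamiltonians $H+\chi_\epsilon(K-H)$ converge to $H+P_s(K-H)$. Their vector fields are bounded independently of $\epsilon$, and equal $X_K$ before time $s$ and $X_H$ after time $s+\epsilon$. During $[s,s+\epsilon]$ points therefore move by $O(\epsilon)$, so the flows converge to $\nu_s$. This proves the claim.

By (4.1), $\overline{\mathcal Q}$ is path-connected, and so is its image under $ev$. Let $U\subset\overline{\mathcal Q}$ be open and $q\in U$. Since $\sigma_s(q,q)=q$ and $[0,1]$ is compact, the path $s\mapsto\sigma_s(q,q')$ stays in $U$ for all $q'$ near $q$. So path components of open subsets of $\overline{\mathcal Q}$ are open.

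Finally, let $C$ be a path component of an open set $W\subset Hameo(M,\omega)$. Then $ev^{-1}(C)$ is a union of path components of $ev^{-1}(W)$, hence open. Therefore $C$ is open, which proves local path-connectedness. ∎

The deduction from (4.1) is the usual argument for equiconnected spaces [Du].

## §5. The mass flow and the two dimensional case

We recall Fathi's definition [Fa]. Let $m$ be the Liouville measure, scaled to have total mass one. Let $\lambda$ be a path in $Homeo^\Omega(M)$ starting at $id$, and let $f:M\to\mathbb R/\mathbb Z$ be continuous. The homotopy $f\circ\lambda(t)-f$ has a unique continuous lift $u_t:M\to\mathbb R$ with $u_0=0$. Put
$$\widetilde\theta(\lambda)(f)=\int_Mu_1\,dm .$$
This is additive in $f$ and, by invariance of $m$, in $\lambda$. It vanishes when $f$ lifts to $\mathbb R$, so it depends only on the homotopy class of $f$. We may therefore take $f$ smooth, and regard $\widetilde\theta(\lambda)$ as an element of $\operatorname{Hom}([M,S^1],\mathbb R)=H_1(M,\mathbb R)$.

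The *mass flow* $\theta(\lambda(1))$ is the class of $\widetilde\theta(\lambda)$ modulo the group $\Gamma$ of values of $\widetilde\theta$ on loops. For a loop, $u_1$ is a constant integer. So elements of $\Gamma$ take integer values on every $f$.

Suppose $\lambda$ is a smooth symplectic isotopy with vector field $X_t$. Then $u_1=\int_0^1df(X_t)\circ\lambda(t)\,dt$. Using $df(X)\,\omega^n=n\,df\wedge(X\rfloor\omega)\wedge\omega^{n-1}$, we obtain
$$\widetilde\theta(\lambda)(f)=\frac{n}{\int_M\omega^n}\int_0^1\!\!\int_M df\wedge(X_t\rfloor\omega)\wedge\omega^{n-1}\,dt.\tag{5.1}$$

**Proof of Theorem III.** Let $(H_i)$ represent $\lambda$. Each $\lambda(t)$ preserves $m$, being a uniform limit of maps that do. For $\phi_{H_i}$ the form integrated in (5.1) is exact, so $\widetilde\theta(\phi_{H_i})(f)=0$.

The maps $f\circ\phi_{H_i}^t-f\circ\lambda(t)$ vanish at $t=0$ and tend uniformly to $0$ in $\mathbb R/\mathbb Z$. Hence their lifts starting at $0$ tend uniformly to $0$ in $\mathbb R$. It follows that
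$$\widetilde\theta(\lambda)(f)=\lim_i\widetilde\theta(\phi_{H_i})(f)=0.\qquad∎$$

**Corollary 5.1.** *Suppose the pairing $(a,b)\mapsto\int_Ma\wedge b\wedge\omega^{n-1}$ on $H^1(M,\mathbb R)$ is not identically zero. Then*
$$Hameo(M,\omega)\subsetneq Sympeo_0(M,\omega)\subset Homeo_0^\Omega(M).$$
*In particular, this holds for every closed orientable surface other than $S^2$.*

**Proof.** The classes $[df]$ span $H^1(M,\mathbb R)$. So there are a smooth $f$ and a closed one-form $b$ such that the right side of (5.1), with $X_t\rfloor\omega=b$, equals $\frac12$. The time-one map of this symplectic flow has nonzero mass flow, because $\frac12\notin\mathbb Z$. By Theorem III it is not in $Hameo(M,\omega)$. On a surface the pairing is the intersection form, which is nonzero in positive genus. ∎

**Remark 5.2.** In the March 2006 version of [OM], a supplement to Theorem III (the last assertion of Theorem 5.5) states properness whenever $H_1(M,\mathbb R)\ne0$. The argument there takes $\wedge\,\omega^{n-1}:H^1\to H^{2n-1}$ to be onto. This fails in general, for example on the Kodaira–Thurston manifold, where $b_1$ is odd. Corollary 5.1 keeps the hypothesis that the argument needs.

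## §6. The weak topology and the non-compact case

Define $Hameo^w(M,\omega)$ by requiring in Definition 1.1(2) only that the time-one maps converge to a homeomorphism. Oh and Müller considered it unlikely that this set is a group [OM, Remark 3.27]. Later work records that it is a normal subgroup; see [CHMSS, §2.1.2] for surfaces. Our proof of Theorem I covers this case as well: read the two convergence statements for the flows at $t=1$ only. Thus $Hameo^w(M,\omega)$ is a normal subgroup of $Sympeo(M,\omega)$.

If $M$ is open or has boundary, replace the mean-zero condition by compact support in the interior. Require each approximating sequence, of Hamiltonians or of symplectic diffeomorphisms, to be supported in one compact set. The operations of section 3 preserve this requirement, since they only take unions of two such sets. The same proofs then show that $Hameo^c(M,\omega)$ is a path-connected normal subgroup of $Sympeo^c(M,\omega)$, which gives [OM, Theorem 6.5].
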